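\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title{Global weak solutions for thermocapillary two-phase flow as sharp interface limits of a Navier--Stokes--Cahn--Hilliard--Boussinesq system with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We let the interface width tend to zero in a Navier--Stokes--Cahn--Hilliard--Boussinesq system with Marangoni stress and logarithmic potential, in a bounded domain in two or three dimensions. When the heat absorbed by a stretching interface is retained, with any positive coefficient, we prove subsequential convergence for all time and all data of finite energy. The limit is a varifold solution of the two-phase Navier--Stokes/Mullins--Sekerka problem with temperature-dependent surface tension. We assume neither smoothness of the interface nor convergence of the energies, so topological changes are allowed. When this heat is neglected, we prove the same result on a time interval that depends only on norms of the data, and for all time if the Marangoni effect is weak. The main tool is a trace inequality on diffuse interfaces whose constant is independent of the width and sublinear in the chemical potential.
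\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain and let $0<\ep\le1$. This paper concerns the following system in $\Omega\times(0,\infty)$:
\begin{align}
\bu_t+\bu\cdot\nabla\bu-\dv(2\nu\mathcal D\bu)+\nabla p&=-\dv\big(\ep\lambda(\theta)\nabla\phi\otimes\nabla\phi\big)+\theta\bg,\qquad \dv\bu=0,\label{NS}\\
\phi_t+\bu\cdot\nabla\phi&=\Delta\mu,\label{CH1}\\
\mu&=-\ep\Delta\phi+\ep^{-1}W'(\phi),\label{CH2}\\
\theta_t+\bu\cdot\nabla\theta-\dv(\kappa\nabla\theta)&=\gamma b\,\ep\,\nabla\phi\otimes\nabla\phi:\nabla\bu.\label{heat}
\end{align}
We prescribe the initial values of $(\bu,\phi,\theta)$ and impose
\begin{equation}\label{bc}
\bu=\mathbf 0,\qquad \partial_\bn\phi=\partial_\bn\mu=0,\qquad\theta=0\qquad\text{on }\partial\Omega .
\end{equation}
The unknowns are the velocity $\bu$, the pressure $p$, the order parameter $\phi$, the chemical potential $\mu$ and the relative temperature $\theta$. The symmetric gradient is $\mathcal D$, and $\bg$ is a constant vector. The surface tension follows the E\"otv\"os rule
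\[
\lambda(\theta)=a-b\theta,\qquad a>0,\quad b\in\mathbb R .
\]
The potential is the logarithmic one,
\[
W(s)=\frac A2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac B2s^2+\text{const},\qquad 0<A<B,
\]
normalized so that $\min W=0$. Its zeros are $\pm\beta$ with $0<\beta<1$, and we set $\sigma=\int_{-\beta}^{\beta}\sqrt{2W}\dd s$.

The right-hand side of \eqref{heat} is the effect reciprocal to the Marangoni stress. An interface whose tension decreases with temperature carries entropy, so it absorbs heat when it is stretched (see \cite{HMP}). In the Boussinesq approximation, the constant $\gamma\ge0$ is the reference absolute temperature divided by the heat capacity. The effect is usually small and is often dropped. For $\gamma=0$ and $\ep=1$ one obtains the system of L.~Chen \cite{Chen}, after moving gradient terms into the pressure.

The purpose of \eqref{NS}--\eqref{bc} is to describe the following free boundary problem, also beyond collisions and pinch-off. A hypersurface $\Gamma_t$ separates the phases $\{\phi=\pm\beta\}$ and meets $\partial\Omega$ at a right angle. In each phase the Boussinesq equations hold and $\Delta\mu=0$. On $\Gamma_t$,
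\begin{equation}\label{sharp}
\begin{aligned}
-[2\nu\mathcal D\bu-p\mathbb I]\,\bn_\Gamma&=\sigma\lambda(\theta)H\bn_\Gamma+\sigma\nabla_\Gamma\lambda(\theta),
&\quad [\kappa\,\partial_{\bn_\Gamma}\theta]&=\gamma b\sigma\dv_\Gamma\bu,\\
2\beta(v_\Gamma-\bu\cdot\bn_\Gamma)&=-[\partial_{\bn_\Gamma}\mu],
&\quad 2\beta\mu&=\sigma H,
\end{aligned}
\end{equation}
and $\bu,\mu,\theta$ are continuous. Here $\bn_\Gamma$ points into $\{\phi=\beta\}$, $[\cdot]$ is the jump in that direction, $H\bn_\Gamma$ is the mean curvature vector and $v_\Gamma$ is the normal velocity.

Much is known for fixed $\ep$ and $\gamma=0$. The Allen--Cahn version of the model was analyzed in \cite{WuXu,Wu} under a smallness condition on the temperature. L.~Chen \cite{Chen} proved global well-posedness of the Cahn--Hilliard version in two dimensions without that condition. Chen and Wu \cite{ChenWu} constructed global weak solutions in two and three dimensions with unmatched densities. These results say nothing as $\ep\to0$. For instance, the Marangoni stress is estimated in \cite{Chen} through $\|\phi\|_{H^2}$, which blows up in the limit.

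Global sharp interface limits of Cahn--Hilliard models are known in the isothermal case. They are due to X.~Chen \cite{XChen} without flow, and to Abels and R\"oger \cite{AR} and Abels and Lengeler \cite{AL} with flow. Abels, Marveggio and Poiatti \cite{AMP} treated a non-isothermal Navier--Stokes/Allen--Cahn system under the assumption that the energies converge. For sharp interface flows with variable surface tension there is a theory of smooth solutions, for short times or near equilibrium \cite{DS,PSSW}. We know of no earlier global existence theorem for \eqref{sharp} with large data and $b\ne0$.

We prove the following for $d=2,3$.
\begin{enumerate}
\item[(1)] (Theorem \ref{thm:diffuse}) Problem \eqref{NS}--\eqref{bc} has a global weak solution for every $\ep$.
\item[(2)] (Theorem \ref{thm:main}) For every $\gamma>0$ and all data of finite energy, a subsequence converges for all time to a varifold solution of \eqref{sharp}. In particular, \eqref{sharp} has a global weak solution starting from any set of finite perimeter.
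\item[(3)] (Theorem \ref{thm:zero}) For $\gamma=0$ the same holds up to a time that does not depend on the regularity of the initial interface. This time is infinite if $b\theta_0$ is small, while the velocity and the interface may be large.
\end{enumerate}

The difficulty is the following. With constant surface tension, the capillary stress enters the equations linearly, and weak convergence of measures is enough. Here it is multiplied by $\theta$ and by $\nabla\bu$. The stress concentrates on a null set, and $\theta$ and $\bu$ are only Sobolev functions. We therefore need their traces on diffuse interfaces, with constants that can be integrated in time.

Density bounds that yield such traces were proved by Tonegawa \cite{Ton} and by R\"oger and Tonegawa \cite{RT} when $\mu$ is bounded in a Sobolev space. Along the flow, however, $\|\mu\|_{H^1}$ is only square integrable in time. By giving up part of the sharp density exponent $d-1$, we obtain a constant that grows like $\|\mu\|_{H^1}^{3/4}$ (Theorem \ref{thm:trace}). The estimate holds up to the wall. It does not use strict separation of $\phi$ from $\pm1$, which is not known in three dimensions.

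The proof borrows three ideas: the discrepancy estimate of \cite{XChen}, the radial test fields of monotonicity formulas \cite{Ilm,Ton}, and reflection at the wall \cite{GJ}. Density bounds were used to take traces of a velocity field in the Allen--Cahn setting in \cite{LST}.

The results have two limitations. As in the isothermal theory, we do not exclude hidden interfaces in the limit, and we do not prove uniqueness. Also, we have not obtained global convergence when $\gamma=0$ and $b\theta_0$ is large.

\textit{Plan of the paper.} Section \ref{sec:pre} fixes the notation and states the theorems. Section \ref{sec:trace} proves the trace inequality. Section \ref{sec:est} derives estimates uniform in $\ep$, and Section \ref{sec:lim} passes to the limit. The appendices contain the construction for fixed $\ep$ and the reduction of the logarithmic potential to a regular one.

\section{Preliminaries}\label{sec:pre}

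\subsection{Notations}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$, and $\overline f$ for the mean of $f$. The usual solenoidal subspaces of $L^2$ and $H^1_0$ are $\boldsymbol L^2_\sigma$ and $\boldsymbol V_\sigma$. Integrals over a ball are taken over its intersection with the domain. We set
\[
e=\frac\ep2|\nabla\phi|^2+\frac{W(\phi)}\ep,\qquad
\xi=\frac\ep2|\nabla\phi|^2-\frac{W(\phi)}\ep,\qquad
E_\ep(\phi)=\int_\Omega e\dd x,\qquad
\T=e\,\mathbb I-\ep\nabla\phi\otimes\nabla\phi .
\]
Let $\G$ be the set of orthogonal projections of $\mathbb R^d$ onto hyperplanes. A varifold is a finite nonnegative Radon measure on $\overline\Omega\times\G$. With $P_\phi$ the projection onto $(\nabla\phi)^\perp$, we associate to $\phi$ the varifold $V^\ep=\ep|\nabla\phi|^2\dd x\otimes\delta_{P_\phi}$. Note that
\begin{equation}\label{alg}
\T=\ep|\nabla\phi|^2P_\phi-\xi\,\mathbb I,\qquad \operatorname{tr}\T=(d-1)e-\xi,\qquad \T\le e\,\mathbb I,\qquad|\T|\le Ce .
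\end{equation}
For $\phi\in BV(\Omega;\{\pm\beta\})$, let $\Gamma$ be the reduced boundary of $\{\phi=\beta\}$ in $\Omega$. We write $|\Gamma|$ for the varifold $\mathcal H^{d-1}\llcorner\Gamma\otimes\delta_{P_\Gamma}$, where $P_\Gamma$ is the tangential projection.

We call $\phi$ \emph{admissible} if $\phi\in H^2(\Omega)$, $\partial_\bn\phi=0$, $|\phi|<1$ a.e., and the function $\mu$ in \eqref{CH2} belongs to $H^1(\Omega)$. In that case $W'(\phi)\in L^2$, $\T\in L^2\cap W^{1,1}$, $\dv\T=\mu\nabla\phi$, and $\T\bn=e\bn$ on $\partial\Omega$. Hence
\begin{equation}\label{stress}
\int_\Omega\T:\nabla X\dd x=\int_\Omega\phi\dv(\mu X)\dd x
\end{equation}
for Lipschitz fields $X$ tangent to $\partial\Omega$, and by density for $X\in H^1_0$. Taking $X=\zeta\bu$ with $\bu\in\boldsymbol V_\sigma$ and $\zeta\in H^2$, we get
\begin{equation}\label{stretch}
\int_\Omega\zeta\,\T:\nabla\bu\dd x=\int_\Omega\phi\,\bu\cdot\nabla(\mu\zeta)\dd x-\int_\Omega\bu\cdot\T\nabla\zeta\dd x .
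\end{equation}

\subsection{Useful facts}

Since $\|\nabla\int_0^\phi\sqrt{2W}\|_{L^1}\le E_\ep(\phi)$, the functions with $|\phi|\le1$ and $E_\ep(\phi)\le L$ for some $\ep$ form a precompact subset of $L^2$. Their limits as $\ep\to0$ belong to $BV(\Omega;\{\pm\beta\})$, and every weak limit of $e\dd x$ dominates $\sigma\mathcal H^{d-1}\llcorner\Gamma$. Conversely, every element of $BV(\Omega;\{\pm\beta\})$ is the $L^2$-limit of functions $\phi^\ep$ with $|\phi^\ep|\le\beta$ and $E_\ep(\phi^\ep)\to\sigma\mathcal H^{d-1}(\Gamma)$. See \cite{Mod87} for these facts.

Fix $\beta_1\in(\beta,1)$ and an even function $\widetilde W\in C^\infty(\mathbb R)$ that equals $W$ on $[-\beta_1,\beta_1]$, has bounded second and third derivatives, and satisfies $\widetilde W''\ge c>0$ on $[\beta,\infty)$. We use two published theorems for this regular double-well potential.

\begin{itemize}
\item[(M)] (Modica \cite{Mod85}.) Every bounded solution of $\Delta v=\widetilde W'(v)$ in $\mathbb R^d$ satisfies $\frac12|\nabla v|^2\le\widetilde W(v)$.
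\item[(T)] (Tonegawa \cite{Ton}.) Let $\ep_j\to0$ and $q>d/2$. Let $v_j\in W^{3,q}(\Omega)$ solve $-\ep_j\Delta v_j+\ep_j^{-1}\widetilde W'(v_j)=f_j$. Assume that $\|v_j\|_{L^\infty}$, $\|f_j\|_{W^{1,q}}$ and the energies are bounded. Then, along a subsequence and locally in $\Omega$, the discrepancies $\xi$ tend to zero as measures, and the associated varifolds converge to $\sigma$ times an integral varifold.
\end{itemize}

Appendix \ref{app:log} carries the part of (T) that we need over to $W$.

\begin{lemma}\label{lem:ton}
Let $\ep_j\to0$ and let $\phi_j$ be admissible, with $E_{\ep_j}(\phi_j)+\|\mu_j\|_{H^1}$ bounded and $\phi_j\to\phi$ in $L^2$. Then $\int g\,\xi_j\dd x\to0$ for all $g\in C_c(\Omega)$, and
\[
\liminf_j\int\Psi\dd V^{\ep_j}\ge\sigma\int\Psi\dd|\Gamma|\qquad\text{for all }0\le\Psi\in C_c(\Omega\times\G).
\]
\end{lemma}

The next lemma is a form of \cite[Lemma 3.4]{XChen}.

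\begin{lemma}\label{lem:mean}
Given $L$ and $m_0<\beta$, there are $\ep_0,C>0$ with the following property. If $\ep\le\ep_0$, and $\phi$ is admissible with $E_\ep(\phi)\le L$ and $|\overline\phi|\le m_0$, then $\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\ep_j\to0$ and $|\overline{\mu_j}|/(1+\|\nabla\mu_j\|)\to\infty$. Along a subsequence $\phi_j\to\phi$ in $L^2$. The limit is not constant, because $|\phi|=\beta>|\overline\phi|$. Choose $X\in C_c^\infty(\Omega)^d$ with $\int\phi\dv X=1$. By \eqref{stress} and Poincar\'e's inequality, $|\overline{\mu_j}\int\phi_j\dv X|\le C(L+\|\nabla\mu_j\|)$, a contradiction.
\end{proof}

\subsection{Main Results}

We make the following assumptions throughout.
\begin{itemize}
\item The coefficients $\nu(\phi,\theta)$ and $\kappa(\phi,\theta)$ are Lipschitz, with $0<\underline\nu\le\nu\le\overline\nu$ and $0<\underline\kappa\le\kappa\le\overline\kappa$. The data satisfy $\bu_0\in\boldsymbol L^2_\sigma$ and $\theta_0\in L^2$.
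\item If $\gamma=0$, then, as in \cite{Chen}, $\kappa=\kappa(\theta)$ is of class $C^2$ and $\theta_0\in H_0^1\cap L^\infty$. In this case we write $\Theta=\int_0^\theta\kappa(s)\dd s$.
\end{itemize}

The diffuse and the sharp problem share one weak formulation on an interval $[0,T_*)$. It involves an interfacial energy $E(t)$ with initial value $E_0$, a capillary functional $\mathcal C$ and a stretching functional $\mathcal S$. For all $T<T_*$ we require
\begin{gather*}
\bu\in L^\infty(0,T;\boldsymbol L^2_\sigma)\cap L^2(0,T;\boldsymbol V_\sigma),\qquad\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),\\
\phi\in C([0,T];L^2),\qquad\mu\in L^2(0,T;H^1),\qquad E\in L^\infty(0,T).
\end{gather*}
If $\gamma=0$, we also require $\theta\in L^\infty(0,T;H^1_0\cap L^\infty)\cap L^2(0,T;H^2)$. The equations are
\begin{align}
\iint\big(-\bu\cdot\bv_t+(2\nu\mathcal D\bu-\bu\otimes\bu):\nabla\bv-\theta\bg\cdot\bv\big)+\int\mathcal C(\bv)\dd t&=(\bu_0,\bv(0)),\label{wu}\\
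\iint\big(-\phi\psi_t+(\nabla\mu-\phi\bu)\cdot\nabla\psi\big)&=(\phi_0,\psi(0)),\label{wphi}\\
\iint\big(-\theta\zeta_t+(\kappa\nabla\theta-\theta\bu)\cdot\nabla\zeta\big)+\gamma b\int\mathcal S(\zeta)\dd t&=(\theta_0,\zeta(0)),\label{wth}
\end{align}
for all $\bv,\zeta\in C_c^\infty(\Omega\times[0,T_*))$ with $\dv\bv=0$ and all $\psi\in C_c^\infty(\overline\Omega\times[0,T_*))$. Put
\[
\mathcal R(t)=\tfrac12\|\bu(t)\|^2+aE(t)-\tfrac12\|\bu_0\|^2-aE_0+\int_0^t\!\!\int_\Omega\big(2\nu|\mathcal D\bu|^2+a|\nabla\mu|^2-\theta\bg\cdot\bu\big).
\]
The energy inequality states that, for a.e.\ $t$,
\begin{equation}\label{energy}
\mathcal R(t)\le
\begin{cases}
\dfrac1\gamma\Big(\dfrac{\|\theta_0\|^2-\|\theta(t)\|^2}2-\displaystyle\int_0^t\!\!\int_\Omega\kappa|\nabla\theta|^2\Big)&\text{if }\gamma>0,\\[3mm]
b\displaystyle\int_0^t\mathcal S(\theta)\dd\tau&\text{if }\gamma=0.
\end{cases}
\end{equation}

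\begin{definition}[Weak solutions]\label{def:weak}
A weak solution of \eqref{NS}--\eqref{bc} is a quadruple $(\bu,\phi,\mu,\theta)$ in the above classes, with $T_*=\infty$, such that $\phi\in L^4_{\rm loc}([0,\infty);H^2)$, $\phi(t)$ is admissible with chemical potential $\mu(t)$ for a.e.\ $t$, and \eqref{wu}--\eqref{energy} hold with
\[
E=E_\ep(\phi),\quad E_0=E_\ep(\phi_0),\quad \mathcal C(\bv)=\int_\Omega\lambda(\theta)\T:\nabla\bv\dd x,\quad\mathcal S(\zeta)=\int_\Omega\zeta\,\T:\nabla\bu\dd x .
\]
If $\gamma=0$, we also require, with the constant $C_0=C_0(\Omega,\kappa)$ found in Appendix \ref{app:gal},
\begin{equation}\label{theta}
\begin{gathered}
\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty},\qquad2\underline\kappa\int_0^\infty\|\nabla\theta\|^2\dd t\le\|\theta_0\|^2,\\
\|\nabla\Theta(t)\|^2+\underline\kappa\int_0^t\|\Delta\Theta\|^2\dd\tau\le\|\nabla\Theta(0)\|^2+C_0\|\theta_0\|_{L^\infty}^2\int_0^t\|\nabla\bu\|^2\dd\tau .
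\end{gathered}
\end{equation}
\end{definition}

\begin{definition}[Varifold solutions]\label{def:var}
A varifold solution of \eqref{sharp} on $[0,T_*)$ consists of $(\bu,\phi,\mu,\theta)$ in the above classes and a weakly measurable family of varifolds $V_t$ with the following properties.
\begin{enumerate}
\item[(i)] For a.e.\ $t$, we have $\phi(t)\in BV(\Omega;\{\pm\beta\})$ and $V_t\ge\sigma|\Gamma_t|$.
\item[(ii)] There is $\Lambda\in L^{8/3}_{\rm loc}([0,T_*))$ such that $\int f^2\dd V_t\le\Lambda(t)\|f\|_{H^{3/5}}^2$ for a.e.\ $t$ and all $f\in C^1(\overline\Omega)$. By density, this defines the trace of every $f\in H^{3/5}(\Omega)$ on $V_t$.
\item[(iii)] For a.e.\ $t$ and all $X\in C^1(\overline\Omega)^d$ tangent to $\partial\Omega$,
\[
\int P:\nabla X\dd V_t(x,P)=\int_\Omega\phi\dv(\mu X)\dd x .
\]
\item[(iv)] The relations \eqref{wu}--\eqref{energy} hold with $E(t)=V_t(\overline\Omega\times\G)$ and
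\[
\mathcal C(\bv)=\int\lambda(\theta)P:\nabla\bv\dd V_t,\qquad
\mathcal S(\zeta)=\int_\Omega\phi\,\bu\cdot\nabla(\mu\zeta)\dd x-\int\bu\cdot P\nabla\zeta\dd V_t .
\]
\end{enumerate}
\end{definition}

\begin{remark}
Suppose that $V_t=\sigma|\Gamma_t|$ and that the solution is piecewise smooth. Then (iii) is the law $2\beta\mu=\sigma H$ together with the right contact angle. Taking $X=\zeta\bu$ in (iii) gives $\mathcal S(\zeta)=\sigma\int_\Gamma\zeta\dv_\Gamma\bu$. Also $\mathcal C(\bv)=-\sigma\int_\Gamma(\lambda H\bn_\Gamma+\nabla_\Gamma\lambda)\cdot\bv$. So (iv) reduces to \eqref{sharp}. In general, the integrals against $V_t$ contain the true traces of $\theta$ and $\bu$, and no further defect measure appears.
\end{remark}

\begin{thm}[Diffuse interfaces]\label{thm:diffuse}
Let $\gamma\ge0$, $0<\ep\le1$, and let $\phi_0\in H^1$ satisfy $|\phi_0|\le1$ and $|\overline{\phi_0}|<1$. Then \eqref{NS}--\eqref{bc} has a weak solution.
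\end{thm}

For the limit we fix a nonconstant $\phi_0\in BV(\Omega;\{\pm\beta\})$ and data $\phi_0^\ep\in H^1$ such that
\begin{equation}\label{data}
|\phi_0^\ep|\le1,\qquad\phi_0^\ep\to\phi_0\ \text{in }L^2,\qquad E_\ep(\phi_0^\ep)\to E_0<\infty .
\end{equation}
Such data always exist with $E_0=\sigma\mathcal H^{d-1}(\Gamma_0)$. Let $(\bu_\ep,\phi_\ep,\mu_\ep,\theta_\ep)$ be any weak solutions starting from $(\bu_0,\phi_0^\ep,\theta_0)$.

\begin{thm}[Global sharp interface limit]\label{thm:main}
Let $\gamma>0$ and $T_*=\infty$. Every sequence $\ep\to0$ has a subsequence such that, for all $T<T_*$,
\begin{gather*}
(\bu_\ep,\theta_\ep)\to(\bu,\theta)\ \text{in }L^2(0,T;H^{3/5}),\qquad\phi_\ep\to\phi\ \text{in }C([0,T];L^2),\qquad\mu_\ep\rightharpoonup\mu\ \text{in }L^2(0,T;H^1),\\
V_t^\ep\dd t\overset*\rightharpoonup V_t\dd t,\qquad\xi_\ep\to0\ \text{in }L^1(\Omega\times(0,T)).
\end{gather*}
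The limit is a varifold solution of \eqref{sharp} on $[0,T_*)$ with data $(\bu_0,\phi_0,\theta_0)$ and initial interfacial energy $E_0$.
\end{thm}

No restriction is placed on $b$, on the size of the data, or on the sign of $\lambda(\theta)$.

\begin{thm}[The case $\gamma=0$]\label{thm:zero}
Let $\gamma=0$ and $N=\|\theta_0\|_{H^1}+\|\theta_0\|_{L^\infty}$. There is $c_*>0$ such that the conclusions of Theorem \ref{thm:main} hold with
\[
T_*=\infty\quad\text{if }|b|N\le c_*,\qquad T_*=c_*(|b|N)^{-40}\quad\text{otherwise}.
\]
The constant $c_*$ depends only on $\Omega,W,a,\nu,\kappa,\bg,\overline{\phi_0}$ and an upper bound for $\|\bu_0\|+\|\theta_0\|+E_0$.
\end{thm}

Both limits rest on the following estimate.

\begin{thm}[Trace inequality]\label{thm:trace}
Let $0<\ep\le1$, let $\phi$ be admissible, and put $M=1+\|\mu\|_{H^1}$. There is $C=C(\Omega,W)$ such that
\begin{align}
\int_{B_r(y)}e\dd x&\le C(1+E_\ep(\phi))\,M^{3/4}\,r^{d-9/8}&&\text{for all }y\in\overline\Omega,\ r>0,\label{morrey}\\
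\int_\Omega f^2e\dd x&\le C(1+E_\ep(\phi))\,M^{3/4}\,\|f\|_{H^{3/5}}^2&&\text{for all }f\in H^{3/5}(\Omega).\label{trace}
\end{align}
\end{thm}

\section{A Trace Inequality on Diffuse Interfaces}\label{sec:trace}

In this section $\phi$ is admissible and $E=E_\ep(\phi)$. We write $W'(s)=F'(s)-Bs$, where $F'$ is odd and increasing.

\subsection{Local estimates}

\begin{lemma}\label{lem:local}
Let $y\in\overline\Omega$.
\begin{enumerate}
\item[(a)] For all $r>0$,
\[
\int_{B_r(y)}e\le C\Big(\ep r^{d-2}+\frac{r^d}\ep+\int_{B_{2r}(y)}|\mu|\Big).
\]
\item[(b)] For $0<\varrho\le\ep$, let $v(x)=\phi(y+\varrho x)$ and $f(x)=\varrho^2\ep^{-1}\mu(y+\varrho x)$ on $(\Omega-y)/\varrho$. Then
\[
\|v\|_{H^2(B_1)}+\|\nabla v\|_{L^6(B_1)}\le C\big(1+\|f\|_{L^2(B_2)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), test \eqref{CH2} with $\eta^2\phi$, where $\eta$ is a cutoff. Then use $F'(\phi)\phi\ge0$, $|\phi|\le1$ and the boundedness of $W$.

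For (b), note that $-\Delta v+\ell F'(v)=f+\ell Bv$ with $\ell=(\varrho/\ep)^2\le1$. The same test bounds $\|\nabla v\|_{L^2(B_{7/4})}$. Next test with $-\dv(\eta^2\nabla v)$, where $\eta$ is supported in $B_{7/4}$. The term containing $F'$ is nonnegative. Indeed, this follows by integration by parts if $F'$ is replaced by its truncation at height $k$, and we may let $k\to\infty$ because $F'(v)\in L^2$. We obtain a bound for $\|\Delta v\|_{L^2(B_{3/2})}$. The rescaled domains are uniformly smooth, so local regularity for the Neumann problem and Sobolev's inequality finish the proof.
\end{proof}

\subsection{A weighted discrepancy estimate}

\begin{lemma}\label{lem:disc}
For every $\tau>0$ there are $K\ge4$ and $C_\tau$ with the following property. If $\ep\le1/K$, and $w>0$ is locally Lipschitz on $\mathbb R^d$ with $|\nabla w|\le w/(K\ep)$, then
\[
\int_\Omega w\,\xi^+\le\tau\int_\Omega we+C_\tau\min\Big\{\|w\|_{L^{6/5}}\|\mu\|_{L^6},\ \ep\int_\Omega w\mu^2\Big\}.
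\]
\end{lemma}

\begin{proof}
Let $0<\delta<\beta/2$ and $I=\{|\phi|\le\beta-\delta\}$. Constants $C$ without a subscript do not depend on $\delta$ or $K$.

\textbf{a) The complement of $I$.} Let $k$ be the odd continuous function that equals $s-\beta$ for $s\ge\beta-\delta$ and is linear for $|s|\le\beta-\delta$. Then $kW'\ge0$ and $|k(s)|\le\big||s|-\beta\big|\le C\sqrt{W(s)}$. Moreover, $k'=1$ for $|s|>\beta-\delta$, and $|k'|\le C\delta$ otherwise. Testing \eqref{CH2} with $wk(\phi)$ and using $\sqrt W|\nabla\phi|\le e$, we find
\begin{equation}\label{outI}
\int_{\Omega\setminus I}w\,\xi^+\le\int_{\Omega\setminus I}w\,\ep|\nabla\phi|^2\le C\Big(\delta+\frac1K\Big)\int_\Omega we+\int_\Omega w|\mu k(\phi)| .
\end{equation}
For the last term we have both $|\mu k(\phi)|\le|\mu|$ and $|\mu k(\phi)|\le\delta e+C_\delta\ep\mu^2$.

\textbf{b) The set $I$.} For $x\in\Omega$ define
\[
h(x)=\Big(\ep^{-d}\int_{B_{K\ep}(x)}\mu^2\Big)^{1/2}.
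\]
We claim that, if $K$ is large in terms of $\delta$ and $\ep\le1/K$, then
\begin{equation}\label{good}
\ep h(x)\le\frac1K\quad\Longrightarrow\quad\int_{B_\ep(x)\cap I}\xi^+\le\delta\int_{B_{2\ep}(x)}e .
\end{equation}
Suppose this fails along a sequence $K_j\to\infty$. Rescale around $x_j$ as in Lemma \ref{lem:local}(b), with $\varrho=\ep_j$. The domains converge to $\mathbb R^d$ or to a half-space, and $\|f_j\|_{L^2(B_{K_j})}\le1/K_j$. So $v_j$ is bounded in $H^2$ on bounded sets. Since $d\le3$, a subsequence converges to some $v$, locally uniformly and locally in $H^1$, up to the boundary.

The functions $W'(v_j)=f_j+\Delta v_j$ are locally bounded in $L^2$. Hence $|v|<1$ a.e.\ and $\Delta v=W'(v)$. In the half-space case $v$ satisfies the Neumann condition, and we extend it by even reflection. The bounded function $z=(|v|-\beta)^+$ satisfies $\Delta z\ge W''(\beta)z$ in $\mathbb R^d$, so $z=0$. Thus (M) applies, and the rescaled left-hand side of \eqref{good} tends to zero.

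On the other hand, $B_{\ep_j}(x_j)$ meets $I$, since \eqref{good} fails. Therefore $|v|\le\beta-\delta$ at some point of $\overline B_1$, and the rescaled right-hand side has a positive limit. This contradiction proves \eqref{good}.

If instead $\ep h(x)>1/K$, Lemma \ref{lem:local}(a) gives
\[
\int_{B_\ep(x)}e\le C(\ep^{d-1}+\ep^dh(x))\le C_K\,\ep^d\min\{h(x),\ep h(x)^2\}.
\]
Multiply this bound or \eqref{good}, whichever applies, by $\ep^{-d}w(x)$, and integrate over $x\in\Omega$. The weight changes by at most a factor $3$ over distances up to $K\ep$. By Fubini's theorem,
\begin{equation}\label{inI}
\int_Iw\,\xi^+\le C\delta\int_\Omega we+C_K\int_\Omega w\min\{h,\ep h^2\}.
\end{equation}
Finally, $\|h\|_{L^6}\le C_K\|\mu\|_{L^6}$ by Young's convolution inequality, and $\int wh^2\le C_K\int w\mu^2$. Add \eqref{outI} and \eqref{inI}, and choose first $\delta$ and then $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}

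\begin{proof}
Put $s=d-\frac98$ and $R=R_0M^{-1/(d-1/2)}$, where $R_0=R_0(\Omega)\le1$ is small. Since $s/(d-\frac12)\le\frac34$, we have
\begin{equation}\label{R}
R^{d-1/2}M\le1,\qquad R^{-s}\le CM^{3/4}.
\end{equation}
For $r\ge R$, \eqref{morrey} follows from $E\le E(r/R)^s$. So let $r\le R$.

\textbf{a) A test field.} For $q\in\mathbb R^d$ define
\[
w_q(x)=(|x-q|^2+r^2)^{-s/2},\qquad Z_q(x)=w_q(x)(x-q).
\]
Then $\nabla Z_q=w_q(\mathbb I-s\,z\otimes z)$ for a vector $z$ with $|z|\le1$. For every such $z$, \eqref{alg} gives
\begin{equation}\label{point}
\T:(\mathbb I-s\,z\otimes z)\ge(d-1-s)e-\xi=\tfrac18e-\xi .
\end{equation}
Let $\eta$ be a cutoff supported in $B_R(y)$, equal to $1$ on $B_{R/2}(y)$, with $|\nabla\eta|\le C/R$. If $\operatorname{dist}(y,\partial\Omega)\ge R$, set $X=\eta Z_y$ and $\widehat w=w_y$.

Otherwise, take the nearest boundary point as the origin and the inner normal there as the last axis. Locally $\Omega=\{x_d>g(x')\}$ with $g(0)=0$ and $\nabla g(0)=0$. Let $\Phi(x)=(x',x_d-g(x'))$, so that $\Phi(y)=y$, and set
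\[
X=\eta\,(\nabla\Phi)^{-1}(Z_y+Z_{-y})\circ\Phi,\qquad\widehat w=(w_y+w_{-y})\circ\Phi .
\]
The field $Z_y+Z_{-y}$ is tangent to $\{x_d=0\}$, so $X$ is tangent to $\partial\Omega$. On $B_R(y)\cap\Omega$ we have $|\nabla\Phi-\mathbb I|\le CR$ and $|\Phi+y|\ge|\Phi-y|$. Hence $\widehat w$ is comparable to $w_y$ there, and the chart changes the gradient of the field by at most $CR\widehat w$.

In both cases, for $R_0$ small, \eqref{point} yields
\begin{equation}\label{lower}
\T:\nabla X\ge\eta\widehat w\big(\tfrac1{16}e-\xi^+\big)-CR^{-s}e .
\end{equation}
On $B_R(y)\cap\Omega$ we also have $|\nabla X|\le C|x-y|^{-s}$ and $|X|\le C(|x-y|^{1-s}+R^{1-s})$. Both $5d/6$ and $1+d/2$ are at least $d-\frac12$, which exceeds $s$. So \eqref{R} gives
\begin{equation}\label{upper}
\Big|\int_\Omega\phi\dv(\mu X)\Big|\le\|\dv X\|_{L^{6/5}}\|\mu\|_{L^6}+\|X\|\,\|\nabla\mu\|\le CR^{d-1/2-s}M\le CR^{-s}.
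\end{equation}

\textbf{b) Radii above the interface width.} Let $w=w_y\exp(-|x-y|/R)$. This weight is comparable to $\widehat w$ on $B_R(y)\cap\Omega$, and it is at most $CR^{-s}$ outside $B_{R/2}(y)$. From \eqref{stress}, \eqref{lower} and \eqref{upper},
\[
\int_\Omega we\le C_1\int_\Omega w\,\xi^++CR^{-s}(1+E),\qquad C_1=C_1(\Omega).
\]
Take $K$ from Lemma \ref{lem:disc} with $\tau=1/(2C_1)$. Since $|\nabla w|\le2w/r$ and $r\le1$, the lemma applies whenever $r\ge2K\ep$. As in \eqref{upper}, $\|w\|_{L^{6/5}}\|\mu\|_{L^6}\le CR^{-s}$. After absorption we obtain
\[
r^{-s}\int_{B_r(y)}e\le C\int_\Omega we\le CR^{-s}(1+E).
\]
By \eqref{R}, this is \eqref{morrey}.

\textbf{c) Radii below the interface width.} Let $r\le\min\{R,2K\ep\}$. Put $\varrho=\min\{\ep,(\ep/M)^{2/3}\}$, so that $\ep/\varrho\le M^{2/3}$. We claim that
\begin{equation}\label{small}
\int_{B_r(y)}e\le C\big(r^{d-1}M^{2/3}+r^{d-1/2}M\big).
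\end{equation}
For $r\ge\varrho$ this follows from Lemma \ref{lem:local}(a), because $\ep r^{d-2}\le r^{d-1}\ep/\varrho$, $r^d/\ep\le2Kr^{d-1}$ and $\int_{B_{2r}}|\mu|\le Cr^{5d/6}M$.

For $r\le\varrho$ we use Lemma \ref{lem:local}(b). There $\|f\|_{L^2(B_2)}\le C\varrho^{2-d/6}M/\ep\le C$. By H\"older's inequality and $2d/3\ge d-1$,
\[
\ep\int_{B_r(y)}|\nabla\phi|^2\le C\ep\varrho^{d-2}(r/\varrho)^{2d/3}\le Cr^{d-1}\ep/\varrho .
\]
The potential part of $e$ contributes at most $Cr^d/\ep$. This proves \eqref{small}. By \eqref{R}, its right-hand side is at most $Cr^sM^{3/4}$, so \eqref{morrey} holds for all $r$.

\textbf{d) The trace.} Extend $f$ to $H^{3/5}(\mathbb R^d)$, and let $\mathfrak m=e\dd x$ on $\Omega$. Let $J:H^{3/5}(\mathbb R^d)\to L^2(\mathfrak m)$ be the restriction map. The kernel of $JJ^*$ is the Bessel kernel of order $6/5$, which is bounded by $C|x-y|^{6/5-d}$. Since $d-\frac65<s$, summing \eqref{morrey} over dyadic annuli gives
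\[
\sup_{y\in\Omega}\int_\Omega|x-y|^{6/5-d}\dd\mathfrak m(x)\le C(1+E)M^{3/4}.
\]
Schur's test now yields \eqref{trace}.
\end{proof}

\section{Estimates Uniform in the Interface Width}\label{sec:est}

By \eqref{data} and conservation of mass, $|\overline{\phi_\ep}(t)|\le m_0<\beta$ for small $\ep$. We show that, for each $T<T_*$ and all small $\ep$,
\begin{equation}\label{bounds}
\operatorname*{ess\,sup}_{t\le T}\big(\|\bu_\ep\|^2+\|\theta_\ep\|^2+E_\ep(\phi_\ep)\big)+\int_0^T\big(\|\nabla\bu_\ep\|^2+\|\nabla\theta_\ep\|^2+\|\mu_\ep\|_{H^1}^2\big)\dd t\le C_T .
\end{equation}
We drop the subscript $\ep$ in this section.

\subsection{The case $\gamma>0$}

Here $|(\theta\bg,\bu)|\le C(\|\bu\|^2+\|\theta\|^2)$. So \eqref{energy}, Korn's inequality and Gronwall's lemma bound all terms of \eqref{bounds} except the mean of $\mu$. Lemma \ref{lem:mean} bounds the mean.

\subsection{The case $\gamma=0$}

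Now the Marangoni work $b\,\mathcal S(\theta)$ has to be estimated. We may assume $N>0$, since otherwise $\theta=0$. Set
\[
\vartheta=\frac\Theta N,\qquad Z=\tfrac12\|\bu\|^2+aE+\frac{\underline\nu}{4C_0}\|\nabla\vartheta\|^2,\qquad D=\|\nabla\bu\|^2+\|\nabla\mu\|^2+\|\Delta\vartheta\|^2 .
\]
We have $\int2\nu|\mathcal D\bu|^2\ge\underline\nu\|\nabla\bu\|^2$ and $(\theta\bg,\bu)\le\frac14\underline\nu\|\nabla\bu\|^2+C\|\nabla\theta\|^2$. Combining \eqref{energy} and \eqref{theta}, we get for a.e.\ $t$
\begin{equation}\label{Z}
Z(t)+c\int_0^tD\dd\tau\le\overline Z(t):=L_0+\int_0^t\big(|b\,\mathcal S(\theta)|-cD\big)\dd\tau .
\end{equation}
The constants $c,L_0>0$, and those below, depend only on the quantities listed in Theorem \ref{thm:zero}. The function $\overline Z$ is absolutely continuous.

Consider the maximal interval starting at $0$ on which $\overline Z\le L_0+1$. There Lemma \ref{lem:mean} gives $1+\|\mu\|_{H^1}\le C(1+D)^{1/2}$. Interpolation and Poincar\'e's inequality give
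\[
\|\bu\|_{H^{3/5}}+\|\nabla\vartheta\|_{H^{3/5}}\le C\min\{D^{1/2},D^{3/10}\},\qquad\|\nabla\vartheta\|\le C\min\{D^{1/2},1\}.
\]
We use \eqref{stretch} with $\zeta=\theta$, and note that $|\nabla\theta|\le CN|\nabla\vartheta|$. Since $H^{3/5}\subset L^3$,
\[
\Big|\int_\Omega\phi\,\bu\cdot\nabla(\mu\theta)\Big|\le C\|\bu\|_{L^3}\|\mu\|_{H^1}\|\nabla\theta\|\le CN\min\{D,D^{4/5}\}.
\]
By the Cauchy--Schwarz inequality and \eqref{trace},
\[
\Big|\int_\Omega\bu\cdot\T\nabla\theta\Big|\le CN(1+D)^{3/8}\|\bu\|_{H^{3/5}}\|\nabla\vartheta\|_{H^{3/5}}\le CN\min\{D,D^{39/40}\}.
\]
This is where the exponent $3/4$ in Theorem \ref{thm:trace} matters: $\frac38+\frac35<1$. Thus
\[
\overline Z'\le C_2|b|N\min\{D,D^{39/40}\}-cD .
\]
If $C_2|b|N\le c$, then $\overline Z$ does not increase, and the interval is $[0,\infty)$. In general, Young's inequality gives $\overline Z'\le C_3(|b|N)^{40}$. So the interval contains $[0,T_*)$ with $c_*=\min\{c/C_2,1/C_3\}$.

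Now \eqref{Z} and Lemma \ref{lem:mean} imply \eqref{bounds}. Moreover, $|\nabla^2\theta|\le C(|\nabla^2\Theta|+|\nabla\Theta|^2)$ and $\|\nabla\Theta\|_{L^4}^2\le C\|\Theta\|_{L^\infty}\|\Delta\Theta\|$. Therefore
\begin{equation}\label{H2}
\theta_\ep\ \text{is bounded in }L^\infty(0,T;H_0^1\cap L^\infty)\cap L^2(0,T;H^2).
\end{equation}

\section{The Sharp Interface Limit}\label{sec:lim}

We prove Theorems \ref{thm:main} and \ref{thm:zero} together. Fix $T<T_*$. We pass to subsequences without relabeling, and a diagonal argument then covers all $T$. By \eqref{trace} and \eqref{bounds},
\begin{equation}\label{Lam}
\int_\Omega f^2e_\ep\dd x\le\Lambda_\ep(t)\|f\|_{H^{3/5}}^2,\qquad\text{with }\Lambda_\ep\text{ bounded in }L^{8/3}(0,T).
\end{equation}
Let $\mathcal Y=L^{16/5}(0,T;H^{3/5})$. Since $\frac38+\frac5{16}+\frac5{16}=1$,
\begin{equation}\label{bil}
\int_0^T\!\!\int_\Omega|fg|\,e_\ep\le C\|f\|_{\mathcal Y}\|g\|_{\mathcal Y}.
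\end{equation}

\subsection{Compactness}

By \eqref{stretch},
\[
|\mathcal C_\ep(\bv)|\le C\|\bv\|_{C^1}\int_\Omega(1+|\theta_\ep|)e_\ep,\qquad
|\mathcal S_\ep(\zeta)|\le C\|\zeta\|_{C^1}\Big(\|\bu_\ep\|\|\mu_\ep\|_{H^1}+\int_\Omega|\bu_\ep|e_\ep\Big).
\]
By \eqref{bounds}, $\bu_\ep$ and $\theta_\ep$ are bounded in $L^{10/3}(0,T;H^{3/5})$. Hence \eqref{bil}, \eqref{wu} and \eqref{wth} show that $\partial_t\bu_\ep$ is bounded in $L^1(0,T;(H^3_0\cap\boldsymbol V_\sigma)')$ and $\partial_t\theta_\ep$ is bounded in $L^1(0,T;H^{-3})$. The Aubin--Lions--Simon lemma \cite{Simon} gives strong convergence in $L^2(0,T;L^2)$. By interpolation, and since $\frac{16}5<\frac{10}3$,
\begin{equation}\label{strong}
\bu_\ep\to\bu,\qquad\theta_\ep\to\theta\qquad\text{in }\mathcal Y .
\end{equation}
If $\gamma=0$, then \eqref{H2} also gives $\nabla\theta_\ep\to\nabla\theta$ in $\mathcal Y$, and $\theta_\ep\to\theta$ in $L^q(0,T;H^1)$ for all $q<\infty$.

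The functions $\phi_\ep(t)$ lie in a fixed compact subset of $L^2$, and $\partial_t\phi_\ep$ is bounded in $L^2(0,T;(H^1)')$. By the Arzel\`a--Ascoli theorem, $\phi_\ep\to\phi$ in $C([0,T];L^2)$, with $\phi(t)\in BV(\Omega;\{\pm\beta\})$. We may also assume that $\bu_\ep,\theta_\ep,\mu_\ep$ converge weakly in $L^2(0,T;H^1)$ and that $2\Lambda_\ep\rightharpoonup\Lambda$ in $L^{8/3}(0,T)$. The masses of $V_t^\ep$ are bounded uniformly in $t$, so we may assume $V_t^\ep\dd t\overset*\rightharpoonup V_t\dd t$.

\subsection{Equipartition and the structure of the varifold}

Apply Lemma \ref{lem:disc} with $w=1$, using the second entry of the minimum. It shows that $\xi_\ep^+\to0$ in $L^1(\Omega\times(0,T))$. Let $\omega$ be a weak limit of $\xi_\ep^-\dd x\dd t$ on $\overline\Omega\times[0,T]$.

Fix $g\in C_c(\Omega)$ and $L>0$. By Lemma \ref{lem:ton} and compactness, $\int g\,\xi_\ep(t)\dd x\to0$ uniformly over the times at which $\|\mu_\ep(t)\|_{H^1}\le L$. The remaining times have measure at most $C_T/L^2$, and $\|\xi_\ep(t)\|_{L^1}\le C_T$. Hence $\omega$ is concentrated on $\partial\Omega\times[0,T]$.

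By \eqref{alg} and \eqref{stress}, for $\psi\in C([0,T])$ and $C^1$ fields $X$ tangent to $\partial\Omega$,
\begin{equation}\label{GT}
\iint\psi\,P:\nabla X\dd V_t\dd t+\int\psi\dv X\dd\omega=\iint\psi\,\phi\dv(\mu X)\dd x\dd t .
\end{equation}
Let $\rho$ be the distance to $\partial\Omega$, and choose $h\in C_c^\infty([0,1))$ with $h(0)=0$ and $h'(0)=1$. Take $\psi=1$ and $X=\delta h(\rho/\delta)\nabla\rho$. As $\delta\to0$, we have $X\to0$ uniformly, and $\nabla X\to\mathbf 1_{\partial\Omega}\,\bn\otimes\bn$ pointwise and boundedly. Therefore
\[
\int_0^T\!\!\int_{\partial\Omega\times\G}|P\bn|^2\dd V_t\dd t+\omega(\partial\Omega\times[0,T])=0 .
\]
Both terms are nonnegative, so $\omega=0$. Thus $\xi_\ep\to0$ in $L^1(\Omega\times(0,T))$, and \eqref{GT} gives property (iii) of Definition \ref{def:var}. It also follows that
\begin{equation}\label{Econv}
E_\ep(\phi_\ep(t))\overset*\rightharpoonup V_t(\overline\Omega\times\G)\qquad\text{in }L^\infty(0,T).
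\end{equation}

For (i), fix $0\le\Psi\in C_c(\Omega\times\G)$ and $\delta>0$. For a.e.\ $t$,
\[
\liminf_{\ep\to0}\Big(\int\Psi\dd V_t^\ep+\delta\|\mu_\ep(t)\|_{H^1}^2\Big)\ge\sigma\int\Psi\dd|\Gamma_t| .
\]
Indeed, if the lower limit is finite, Lemma \ref{lem:ton} applies along a subsequence that attains it. Multiply by $0\le\psi\in C([0,T])$, apply Fatou's lemma and let $\delta\to0$. Using a countable dense set of functions $\Psi$, we obtain $V_t\ge\sigma|\Gamma_t|$ for a.e.\ $t$.

For (ii), note that $\ep|\nabla\phi_\ep|^2\le2e_\ep$. Multiply \eqref{Lam} by $\psi\ge0$, integrate in time, and pass to the limit for $f$ in a countable dense subset of $C^1(\overline\Omega)$. In particular, \eqref{bil} also holds with $\dd V_t$ in place of $e_\ep\dd x$.

\subsection{The nonlinear interfacial terms}

Let $f_\ep\to f$ and $g_\ep\to g$ in $\mathcal Y$, and let $Q$ be a continuous matrix field on $\overline\Omega\times[0,T]$. We claim that
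\begin{equation}\label{prod}
\iint f_\ep g_\ep\,\T_\ep:Q\dd x\dd t\longrightarrow\iint fg\,P:Q\dd V_t\dd t .
\end{equation}
For fixed smooth $f$ and $g$, this follows from \eqref{alg}, the convergence of the varifolds and $\xi_\ep\to0$ in $L^1$. By \eqref{bil} and its limit version, both sides are bilinear forms on $\mathcal Y$ that are bounded uniformly in $\ep$. Smooth functions are dense in $\mathcal Y$, so \eqref{prod} follows.

Use \eqref{prod} with $f_\ep=\lambda(\theta_\ep)$ and $g_\ep=1$. It gives $\int\mathcal C_\ep(\bv)\dd t\to\int\mathcal C(\bv)\dd t$, which identifies the capillary and Marangoni forces.

Next use \eqref{stretch}, and apply \eqref{prod} to the components of $\bu_\ep$. Since $\phi_\ep\bu_\ep\to\phi\bu$ in $L^{16/5}(0,T;L^3)$, we get $\int\mathcal S_\ep(\zeta)\dd t\to\int\mathcal S(\zeta)\dd t$.

The coefficients $\nu(\phi_\ep,\theta_\ep)$ and $\kappa(\phi_\ep,\theta_\ep)$ converge a.e.\ and boundedly. So the bulk terms converge by \eqref{strong} and the weak convergences, and \eqref{wu}--\eqref{wth} hold in the limit.

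\subsection{The energy inequality}

Multiply \eqref{energy} by $0\le\psi\in C([0,T])$ and integrate in time. The interfacial energy converges by \eqref{Econv}. The kinetic and thermal energies and the buoyancy term converge by \eqref{strong}. The dissipation is weakly lower semicontinuous. This settles the case $\gamma>0$.

If $\gamma=0$, it remains to pass to the limit in $\int_0^T\widetilde\psi\,\mathcal S_\ep(\theta_\ep)\dd t$, where $\widetilde\psi(t)=\int_t^T\psi$. We use \eqref{stretch} once more. The term $\bu_\ep\cdot\T_\ep\nabla\theta_\ep$ is covered by \eqref{prod}. In the term $\phi_\ep\bu_\ep\cdot\nabla(\mu_\ep\theta_\ep)$, the factor $\phi_\ep\bu_\ep$ converges strongly in $L^{16/5}(0,T;L^3)$, $\theta_\ep$ converges strongly in $L^{16/3}(0,T;H^1)$, and $\mu_\ep$ converges weakly in $L^2(0,T;H^1)$. So this term converges as well.

Hence (iv) holds, and Theorems \ref{thm:main} and \ref{thm:zero} are proved.\qed

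\appendix

\section{Semi-Galerkin Scheme: Proof of Theorem \ref{thm:diffuse}}\label{app:gal}

Here $\ep$ is fixed. As in \cite{Chen}, we do not discretize the Cahn--Hilliard equation. Let $\boldsymbol H_n$ and $G_n$ be spanned by the first $n$ eigenfunctions of the Stokes operator and of the Dirichlet Laplacian, respectively.

\textbf{a) Approximate solutions.} Let $\bv\in C([0,T];\boldsymbol H_n)$ with $\sup_t\|\bv\|\le\|\bu_0\|+1$. By \cite[Theorem 6]{Abels}, the system \eqref{CH1}--\eqref{CH2} with velocity $\bv$ has a unique finite energy solution. This solution is admissible for a.e.\ $t$ and satisfies
\begin{equation}\label{CHen}
E_\ep(\phi(t))+\int_0^t\|\nabla\mu\|^2=E_\ep(\phi_0)+\int_0^t(\phi\bv,\nabla\mu).
\end{equation}
Estimating differences in $(H^1)'$ shows that $\bv\mapsto\phi$ is continuous into $L^2(0,T;H^1)$. Testing \eqref{CH2} with $-\Delta\phi$ and using the Gagliardo--Nirenberg inequality, we get
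\begin{equation}\label{phiH2}
\|\nabla\phi\|_{L^4}^4\le C\|\phi\|_{H^2}^2\le C_\ep\big(1+E_\ep(\phi)+E_\ep(\phi)^{1/2}\|\nabla\mu\|\big).
\end{equation}

If $\gamma>0$, let $\theta$ solve the Galerkin projection of \eqref{heat} onto $G_n$, with velocity $\bv$.

If $\gamma=0$, let $\theta$ solve \eqref{heat} exactly, with velocity $\bv$. The solution is obtained from classical quasilinear theory by smoothing the data. The maximum principle and testing with $\theta$ give the first line of \eqref{theta}. For the second line, test $\Theta_t+\bv\cdot\nabla\Theta=\kappa\Delta\Theta$ with $-\Delta\Theta$ and use
\[
|(\bv\cdot\nabla\Theta,\Delta\Theta)|=|(\nabla\bv,\nabla\Theta\otimes\nabla\Theta)|\le C\|\nabla\bv\|\,\|\theta_0\|_{L^\infty}\|\Delta\Theta\| .
\]
This holds for $d=2,3$ and determines $C_0$. The difference $z$ of two such solutions satisfies
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|z\|_{H^{-1}}^2+\underline\kappa\|z\|^2\le\big(\|\bv_1\|_{L^\infty}\|z\|+\|\theta_0\|_{L^\infty}\|\bv_1-\bv_2\|\big)\|z\|_{H^{-1}} .
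\]
So in both cases $\bv\mapsto\theta$ is continuous into $L^2(\Omega\times(0,T))$, and $\theta$ is bounded independently of $\bv$.

Finally, let $\bu$ solve the linear Galerkin system for \eqref{NS} in $\boldsymbol H_n$, with convective term $\bv\cdot\nabla\bu$. Its time derivative is bounded in terms of $n$ and the norms of the data. Hence, for small $T$, the continuous map $\bv\mapsto\bu$ sends the ball into a compact subset of itself. Schauder's theorem gives a fixed point $(\bu^n,\phi^n,\mu^n,\theta^n)$.

\textbf{b) Estimates.} By \eqref{stress}, $(\phi\bu,\nabla\mu)=\int\T:\nabla\bu$. Test the momentum equation with $\bu^n$ and add $a$ times \eqref{CHen}. With the projected initial data, this gives
\[
\mathcal R(t)=b\int_0^t\mathcal S(\theta^n)\dd\tau .
\]
If $\gamma>0$, testing the temperature equation with $\theta^n$ turns this into \eqref{energy} with equality. If $\gamma=0$, we use $|\mathcal S(\theta^n)|\le\|\theta_0\|_{L^\infty}\|\nabla\phi^n\|_{L^4}^2\|\nabla\bu^n\|$, followed by \eqref{phiH2} and Young's inequality.

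In both cases Gronwall's lemma bounds the energy and the dissipation on finite intervals, independently of $n$. So the approximate solutions are global. The standard estimate $|\overline\mu|\le C(1+\|\nabla\mu\|)$ for fixed $\ep$ (see \cite{Abels}) bounds $\mu^n$ in $L^2(0,T;H^1)$. By \eqref{phiH2}, $\phi^n$ is bounded in $L^4(0,T;H^2)\cap L^8(0,T;W^{1,4})$.

\textbf{c) Passage to the limit.} The equations bound the time derivatives in $L^{4/3}$ with values in the duals of the domains of sufficiently high powers of the respective operators. By \cite{Simon}, along a subsequence $\bu^n$ and $\theta^n$ converge in $L^2(0,T;L^2)$ and $\phi^n$ converges in $L^4(0,T;W^{1,4})$. Thus $\nabla\phi^n\otimes\nabla\phi^n$ converges strongly in $L^2(\Omega\times(0,T))$. This identifies the capillary term and the heat source. When $\gamma=0$ it also identifies the work $\mathcal S(\theta)$, because $\theta^n$ is then uniformly bounded.

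The functions $W'(\phi^n)$ are bounded in $L^2(\Omega\times(0,T))$, and $\phi^n\to\phi$ a.e. Hence $|\phi|<1$ a.e.\ and \eqref{CH2} holds. The inequalities \eqref{energy} and \eqref{theta} follow by lower semicontinuity.\qed

\section{Proof of Lemma \ref{lem:ton}}\label{app:log}

We cannot simply replace $W$ by $\widetilde W$, because we have no Sobolev bound for the resulting error in the chemical potential. We correct $\phi$ instead. The index $j$ is dropped.

The function $W'(s)^5\mathbf 1_{\{|s|>\beta\}}$ is nondecreasing. Testing \eqref{CH2} with its truncations gives
\[
\|W'(\phi)\|_{L^6(\{|\phi|>\beta\})}\le\ep\|\mu\|_{L^6}\le C\ep .
\]
The function $g=W'(\phi)-\widetilde W'(\phi)$ vanishes outside $\{|\phi|>\beta_1\}$. On that set $|W'(\phi)|\ge c$, so $|g|\le C|W'(\phi)|^3$. Therefore
\[
\|g\|\le C\ep^3,\qquad|\{|\phi|>\beta_1\}|\le C\ep^6 .
\]
Solve $-\ep^2\Delta z+z=g$ with $\partial_\bn z=0$. Then $\|z\|+\ep\|z\|_{H^1}+\ep^2\|z\|_{H^2}\le C\ep^3$. Agmon's inequality gives $\|z\|_{L^\infty}\le C\ep^{3/2}$.

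The function $v=\phi+z$ satisfies
\[
-\ep\Delta v+\ep^{-1}\widetilde W'(v)=f:=\mu+\ep^{-1}\big(\widetilde W'(\phi+z)-\widetilde W'(\phi)-z\big).
\]
Since $\|\nabla\phi\|\le C\ep^{-1/2}$,
\[
\|f-\mu\|_{H^1}\le C\ep^{-1}\big(\|z\|_{H^1}+\|z\|_{L^\infty}\|\nabla\phi\|\big)\le C .
\]
In particular $v\in H^3$. Moreover,
\[
\ep^{1/2}\|\nabla v-\nabla\phi\|\to0,\qquad\ep^{-1}\|\widetilde W(v)-W(\phi)\|_{L^1}\to0 .
\]
So the energy densities, discrepancies and varifolds of $(v,\widetilde W)$ and of $(\phi,W)$ have the same limits. Theorem (T) applies to $v$ with $q=2>d/2$, along any subsequence. This gives the first assertion.

It also shows that every limit varifold is rectifiable in $\Omega$, and that its weight is the limit of $e\dd x$. The weight therefore dominates $\sigma\mathcal H^{d-1}\llcorner\Gamma$. Two rectifiable sets have the same tangent plane at $\mathcal H^{d-1}$-a.e.\ point of their intersection. Hence the limit varifold dominates $\sigma|\Gamma|$, which is the second assertion.\qed

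\end{document}
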